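# A short proof of existence and convergence for the clamped Willmore flow of rough graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gulyak proved local existence for the clamped Willmore flow of graphs with $C^{1+\alpha}$ or small Lipschitz initial data, and global existence and exponential convergence for small data. We obtain all these results from one contraction argument. The only parabolic theorem we quote is the classical unweighted Schauder theorem, with time-independent coefficients and zero initial and boundary values. We also prove Gulyak's $L^2$-smallness theorem in a few lines, with one hypothesis removed.

## 1. Introduction

Let $0<\alpha<1$, and let $\Omega\subset\mathbb R^2$ be a bounded domain with $C^{4+\alpha}$ boundary and outer normal $\nu$. For the graph $\Gamma(u)$ of a function $u$, put
$$Q=\sqrt{1+|\nabla u|^2},\qquad H=\operatorname{div}\frac{\nabla u}{Q},\qquad \mathcal K=\frac{\det D^2u}{Q^4},\qquad \mathcal W(u)=\frac14\int_\Omega H^2Q\,dx,$$
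$$E(u)=Q\Big(\Delta_{\Gamma(u)}H+2H\big(\tfrac14H^2-\mathcal K\big)\Big).$$
The critical points of $\mathcal W$ are the solutions of $E(u)=0$. The clamped Willmore flow is
$$u_t+E(u)=0,\qquad u(\cdot,0)=u_0,\qquad u=g_0,\ \ \partial_\nu u=g_1\ \text{ on }\partial\Omega\text{ for }t>0. \tag{WF}$$
We assume that $\|g\|:=\|g_0\|_{C^{4+\alpha}(\partial\Omega)}+\|g_1\|_{C^{3+\alpha}(\partial\Omega)}$ is finite. A function $v$ is called *clamped* if $v=\partial_\nu v=0$ on $\partial\Omega$.

### Function spaces

Let $D^j$ denote the spatial derivatives of order $j$, and let $\mathcal D^m$ denote all derivatives $\partial_t^kD^j$ with $4k+j=m$. On a cylinder $\overline\Omega\times I$, let $[\cdot]_{x,\gamma}$ and $[\cdot]_{t,\gamma}$ be the $\gamma$-Hölder seminorms in $x$ and in $t$. Set
$$[f]_{\alpha;I}=[f]_{x,\alpha}+[f]_{t,\alpha/4},\qquad [u]_{4+\alpha;I}=[\mathcal D^4u]_{x,\alpha}+\sum_{m=1}^4[\mathcal D^mu]_{t,(4+\alpha-m)/4}.$$
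The usual parabolic Hölder norms are
$$\|f\|_{\alpha;I}=\sup|f|+[f]_{\alpha;I},\qquad \|u\|_{4+\alpha;I}=\sum_{m=0}^4\sup|\mathcal D^mu|+[u]_{4+\alpha;I}.$$

For $s\in\{1,1+\alpha\}$, let $\mathcal C_s(T)$ be the space called $C_s^{4+\alpha,1+\alpha/4}(\overline\Omega\times(0,T])$ in [9]. It consists of the functions $u\in C(\overline\Omega\times[0,T])$ satisfying
$$\sup_{0<\tau\le T}\Big(\sum_{m=2}^4\tau^{\frac{m-s}4}\|\mathcal D^mu(\tau)\|_\infty+\tau^{\frac{4+\alpha-s}4}[u]_{4+\alpha;[\tau/2,\tau]}\Big)<\infty \tag{1}$$
and, on the whole cylinder,
$$\sup|\nabla u|+[u]_{t,s/4}<\infty,\qquad\text{and also}\quad [\nabla u]_{\alpha;[0,T]}<\infty\ \text{ if }s=1+\alpha. \tag{2}$$

Let $\lambda_1>0$ be the first eigenvalue of $\Delta^2$ on clamped functions.

### The theorem

**Theorem.** *In parts I–III, let $u_0\in C^{0,1}(\overline\Omega)$ with $u_0=g_0$ on $\partial\Omega$.*

**I.** *For each $K>0$ there is $T=T(\Omega,\alpha,K)>0$ with the following property. If $u_0\in C^{1+\alpha}(\overline\Omega)$, $\partial_\nu u_0=g_1$ and $\|\nabla u_0\|_{C^\alpha}+\|g\|\le K$, then (WF) has exactly one solution in $\mathcal C_{1+\alpha}(T)$.*

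**II.** *There is $M=M(\Omega,\alpha)>0$ such that, if $\|\nabla u_0\|_\infty\le M$ and $\|g_1\|_\infty\le M$, then (WF) has a solution in $\mathcal C_1(T)$ with $T=\min\{1,(M/\|g\|)^4\}$.*

**III.** *Let $0<\lambda<\lambda_1$. There are $\varepsilon_0,C>0$, depending only on $\Omega,\alpha,\lambda$, with the following property. If $\varepsilon:=\|\nabla u_0\|_\infty+\|g\|\le\varepsilon_0$, then (WF) has a global solution lying in $\mathcal C_1(T)$ for every $T<\infty$. For all $t\ge0$,*
$$\|\nabla u(t)\|_\infty\le C\varepsilon,\qquad \|u(t)\|_\infty+\int_\Omega Q\,dx\le1+2|\Omega|.$$
*There is a critical point $u_\infty\in C^{4+\alpha}(\overline\Omega)$ of $\mathcal W$, with boundary data $g_0,g_1$, such that*
$$\|u(t)-u_\infty\|_{C^{4+\alpha}(\overline\Omega)}\le C\varepsilon e^{-\lambda t}\qquad(t\ge1).$$

**IV.** *If $u\in W^{2,2}(\Omega)$, $0<\eta\le1$ and $4\mathcal W(u)\le\eta^2$, then*
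$$\|u\|_{L^2(\Omega)}\le\eta|\Omega|+3\eta^{-1}\|u\|_{L^1(\partial\Omega)}.$$

This contains the three main theorems of Gulyak [9].

- Parts I and II give Theorem 1 of [9]. That paper has the standing compatibility conditions $u_0=g_0$ and $\partial_\nu u_0=g_1$, and the second forces $\|g_1\|_\infty\le\|\nabla u_0\|_\infty$.
- Part III gives Theorem 2(a)–(c). Convergence is stated there in $C^{4+\beta}$ for $\beta<\alpha$, with the bound $\widetilde Ce^{-\widetilde C(t-1)}$. This follows with $\widetilde C=\lambda=\lambda_1/2$ after decreasing $\varepsilon_0$.
- Part IV gives Theorem 3. Indeed, $\mathcal W(u)+\|u\|_{L^1(\partial\Omega)}\le\eta^2/4$ implies $\|u\|_{L^2}<\eta(1+|\Omega|)$.

### Previous work

Koch and Lamm [11] treated entire graphs with small Lipschitz norm. LeCrone, Prüss and Wilke [12] treated homogeneous clamped data by time-weighted maximal $L^p$-regularity. Giga and Katayama [8] considered Lipschitz data for surface diffusion on a half-space, with different boundary conditions. Blatt and Schlierf [3] proved global existence for smooth clamped genus-zero immersions below an energy threshold.

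To my knowledge, [9] contains the only previous proof of its three theorems. That proof quotes Belonosov's weighted Schauder theory [2] for time-dependent coefficients. It runs different fixed-point schemes for Hölder and Lipschitz data, each with its own product estimates. Global existence comes from a continuation argument using energy monotonicity, a geometric diameter bound and $L^2$-smallness. Convergence uses a separate nonlinear elliptic existence theorem and the divergence structure of $E$.

### What is new

The main contribution is a proof that needs none of those ingredients. It rests on three observations.

1. The required weighted linear estimate follows from the unweighted one, by integrating in time and then multiplying by $t$.
2. The rough initial datum can be absorbed into an explicit approximate solution, so no linear theory for rough initial values is needed.
3. Parts I–III then follow from one quadratic estimate and one contraction, with three choices of weight.

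The proof also gives slightly more than [9]:

- Convergence holds in $C^{4+\alpha}$, at any prescribed rate below $\lambda_1$.
- Parts II and III do not require $\partial_\nu u_0=g_1$.
- The height and area bound in III does not involve $\mathcal W(u_0)$.
- Part IV needs no bound on the tangential derivative of the boundary values.

The individual devices are familiar. Perturbing the biharmonic heat flow in scale-invariant norms follows [11], and scaled Hölder norms appear in [7, 8, 10]. Multiplication by $t$ and mollification at the parabolic scale are standard. The exponential weight comes from the principle of linearized stability [13]. Upgrading $L^2$ decay by interpolation is also done in [4, 9]. Testing $H$ against $u$ in part IV comes from [5], as it does in [9].

### Results quoted

Besides textbook analysis, we use two classical linear theorems.

**(S1) Parabolic Schauder theorem** [14, Theorem 4.9]. Let $\mathcal A=\sum_{|\beta|=4}a_\beta(x)\partial^\beta$ have real coefficients with $\|a_\beta\|_{C^\alpha(\overline\Omega)}\le\Lambda$ and $\sum a_\beta\xi^\beta\ge|\xi|^4/\Lambda$. Suppose that $\|F\|_{\alpha;[0,\tau]}<\infty$ and $F(\cdot,0)=0$. Then
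$$V_t+\mathcal AV=F,\qquad V(\cdot,0)=0$$
has exactly one clamped solution with $\|V\|_{4+\alpha;[0,\tau]}<\infty$, and
$$\|V\|_{4+\alpha;[0,\tau]}\le C\|F\|_{\alpha;[0,\tau]}.$$
Here $C$ depends only on $\Omega,\alpha,\Lambda$ and an upper bound for $\tau$. (Uniformity for small $\tau$ follows by extending $F$ constantly in time.)

**(S2) Elliptic Schauder theorem** [1], [6, Chapter 2]. The map $G\mapsto(\Delta^2G,\,G|_{\partial\Omega},\,\partial_\nu G)$ is an isomorphism
$$C^{4+\alpha}(\overline\Omega)\to C^\alpha(\overline\Omega)\times C^{4+\alpha}(\partial\Omega)\times C^{3+\alpha}(\partial\Omega).$$

## 2. Set-up

We prove I–III together. In each case we choose a reference slope $p=p(x)$, a weight $\sigma\le1$ and a small parameter $\varepsilon$.

| Case | Time | $p$ | $\sigma(\tau)$ | $\varepsilon$ |
|---|---|---|---|---|
| I | $T\le1$ | $\nabla u_0$ | $(\tau/T)^{\alpha/4}$ | $T^{\alpha/4}$ |
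| II | $T\le1$ | $0$ | $1$ | $M+T^{1/4}\Vert g\Vert$ |
| III | $T=\infty$ | $0$ | $e^{-\lambda\tau}$ | $\Vert\nabla u_0\Vert_\infty+\Vert g\Vert$ |

Constants $C$ depend only on $\Omega$ and $\alpha$, and additionally on $K$ in case I and on $\lambda$ in case III. We shall solve (WF) whenever $\varepsilon$ is below a threshold with the same dependence. For the time $T$ stated in II, we have $\varepsilon\le2M$.

### Scaled norms

For $\tau>0$ put $r=r(\tau)=\min\{\tau,1\}^{1/4}$ and $I_\tau=[\tau-r^4/2,\tau]$. With suprema taken over $\overline\Omega\times I_\tau$, define
$$|f|_{\alpha,\tau}=\sup|f|+r^\alpha[f]_{\alpha;I_\tau},\qquad |v|_{4+\alpha,\tau}=\sum_{m=0}^4r^m\sup|\mathcal D^mv|+r^{4+\alpha}[v]_{4+\alpha;I_\tau}.$$
The norm $|\cdot|_{\alpha,\tau}$ is submultiplicative. Composition with a smooth function preserves boundedness in this norm, uniformly in $\tau$.

For time-independent $q\in C^\alpha(\overline\Omega)$ and $0\le j\le4$, we have
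$$|f-q|_{\alpha,\tau}\le C\sup\big(|f-q|+r|\nabla f|+r^4|f_t|\big)+r^\alpha[q]_{x,\alpha}, \tag{3}$$
$$r^j|D^jv|_{\alpha,\tau}\le C|v|_{4+\alpha,\tau}. \tag{4}$$
For spatial increments with $|x-y|\ge r$, use the supremum. For shorter ones, integrate along a path in $\overline\Omega$ of length at most $C|x-y|$. For time increments, use $|I_\tau|\le r^4$. Only the terms of order at least $j$ are needed on the right of (4).

We also need a gluing fact. If $f$ is extended by $0$ at $t=0$, then
$$|f|_{\alpha,t}\le b\,r(t)^\alpha\ \text{ for all }0<t\le\tau\quad\Longrightarrow\quad\|f\|_{\alpha;[0,\tau]}\le Cb. \tag{5}$$
Only time increments with $t'<t$ and $t'\notin I_t$ need checking. For these, $t-t'\ge r(t)^4/2$, so $|f(t)-f(t')|\le2b\,r(t)^\alpha\le Cb\,(t-t')^{\alpha/4}$.

Let $X$ be the Banach space of clamped functions $v$, and $Y$ the Banach space of functions $f$, defined for positive times up to $T$, for which
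$$\|v\|_X=\sup_\tau\frac{|v|_{4+\alpha,\tau}}{r\,\sigma(\tau)}<\infty,\qquad \|f\|_Y=\sup_\tau\frac{r^3|f|_{\alpha,\tau}}{\sigma(\tau)}<\infty.$$
Functions in $X$ tend uniformly to $0$ as $t\to0$.

### The nonlinearity

Put $a^{ij}(q)=\delta_{ij}-q_iq_j/(1+|q|^2)$. Then $H=Q^{-1}a^{ij}(\nabla u)u_{ij}$ and $Q\Delta_{\Gamma(u)}H=\partial_k\big(Qa^{kl}(\nabla u)\partial_lH\big)$. The product rule gives
$$E(u)=A(\nabla u)D^4u+B_1(\nabla u)[D^2u,D^3u]+B_2(\nabla u)[D^2u,D^2u,D^2u]. \tag{6}$$
Here $A(q)D^4u=a^{ij}(q)a^{kl}(q)u_{ijkl}$, and $B_1(q),B_2(q)$ are multilinear forms depending smoothly on $q\in\mathbb R^2$. Define
$$\mathcal A=A(p)D^4,\qquad L=\partial_t+\mathcal A,\qquad N(u)=\mathcal Au-E(u).$$
The flow equation becomes $Lu=N(u)$. The symbol of $\mathcal A$ is at least $(1+|p|^2)^{-2}|\xi|^4$, so (S1) applies. In cases II and III, $\mathcal A=\Delta^2$.

On $\overline\Omega\times I_\tau$ set
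$$Ju=(\nabla u-p,\ rD^2u,\ r^2D^3u,\ r^3D^4u).$$
By (6), $r^3N(u)=\Psi(p,Ju)$, where
$$\Psi(p,z)=\big(A(p)-A(p+z_1)\big)z_4-B_1(p+z_1)[z_2,z_3]-B_2(p+z_1)[z_2,z_2,z_2].$$
The function $\Psi$ is smooth and independent of $r$, and both $\Psi$ and $\partial_z\Psi$ vanish at $z=0$. With $z^\theta=\theta z+(1-\theta)z'$, we therefore have
$$\Psi(p,z)-\Psi(p,z')=\int_0^1\!\!\int_0^1\partial_z^2\Psi(p,\kappa z^\theta)[z^\theta,z-z']\,d\kappa\,d\theta.$$
Hence, for functions $z,z'$ with $|z|_{\alpha,\tau},|z'|_{\alpha,\tau}\le\delta\le1$,
$$|\Psi(p,z)-\Psi(p,z')|_{\alpha,\tau}\le C\delta\,|z-z'|_{\alpha,\tau}. \tag{7}$$
Now suppose that $u-\tilde u\in X$ and $|Ju|_{\alpha,\tau},|J\tilde u|_{\alpha,\tau}\le\delta\le1$ for all $\tau$. Then (4) and (7) give
$$\|N(u)-N(\tilde u)\|_Y\le C\delta\,\|u-\tilde u\|_X. \tag{8}$$

## 3. The linear estimate

**Lemma 1.** *For every $f\in Y$ there is exactly one $v\in X$ with $Lv=f$, and $\|v\|_X\le C\|f\|_Y$.*

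*Proof.* We may assume $\|f\|_Y\le1$.

**Step 1: bounded times.** Fix a finite $\tau\le T$ and put $b=r^{1-\alpha}\sigma(\tau)$. In this step, constants may also depend on an upper bound for $\tau$. For $0<t\le\tau$ we have $\sigma(t)\le C\sigma(\tau)$, so
$$\|f(t)\|_\infty\le C\sigma(\tau)t^{-3/4},\qquad [f(t)]_{x,\alpha}\le C\sigma(\tau)t^{-(3+\alpha)/4}.$$
Both bounds are integrable at $0$, because $\alpha<1$. Thus $F(t)=\int_0^tf$ satisfies $[F]_{x,\alpha}\le Cb$ and $|F(t)-F(t')|\le C\sigma(\tau)|t-t'|^{1/4}$.

Also, $|tf|_{\alpha,\tau'}\le Cr(\tau')\sigma(\tau')\le Cb\,r(\tau')^\alpha$ for $\tau'\le\tau$, so (5) applies to $tf$. Altogether, $F$ and $tf$ vanish at $t=0$, and
$$\|F\|_{\alpha;[0,\tau]}+\|tf\|_{\alpha;[0,\tau]}\le Cb.$$

Apply (S1) twice to find clamped functions $V,Z$ with zero initial values and
$$LV=F,\qquad LZ=tf+V_t.$$
The second application is allowed because $V_t=F-\mathcal AV$ vanishes at $t=0$. Both $V$ and $Z$ have $\|\cdot\|_{4+\alpha;[0,\tau]}$-norm at most $Cb$. By uniqueness, they do not depend on the choice of $\tau$.

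We claim that $Z=tV_t$. The function $R=\int_0^t(Z+V)-tV$ is clamped, vanishes at $t=0$, and has finite $\|\cdot\|_{4+\alpha;[0,\tau]}$-norm. Since $\mathcal A$ is independent of time and $(tF)_t=tf+F$,
$$LR=\int_0^t(LZ+LV)-L(tV)=(tF+V)-(tF+V)=0.$$
So $R=0$ by (S1), and therefore $0=R_t=Z-tV_t$.

Put $v=V_t=Z/t$. Then $v$ is clamped, and $L(tv)=tf+v$ gives $Lv=f$.

All $\mathcal D^mZ$ with $m\le4$ vanish at $t=0$. Their time-Hölder bounds, with one integration when $m=0$, give $|\mathcal D^mZ|\le Cb\,r^{4+\alpha-m}$ on $[0,\tau]$. Hence
$$|v|_{4+\alpha,\tau}\le Cr^{-4}|Z|_{4+\alpha,\tau}\le Cb\,r^\alpha=Cr\sigma(\tau).$$
This proves existence and the estimate in cases I and II. In case III it defines $v$ for all times and proves the estimate for $\tau\le2$.

**Step 2: large times in case III.** Testing $v_t+\Delta^2v=f$ with $v$ gives
$$\tfrac12\tfrac{d}{dt}\|v\|_{L^2}^2+\lambda_1\|v\|_{L^2}^2\le\|f\|_{L^2}\|v\|_{L^2}.$$
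Since $v\to0$ as $t\to0$ and $\lambda<\lambda_1$,
$$\|v(t)\|_{L^2}\le C\int_0^te^{-\lambda_1(t-t')}r(t')^{-3}e^{-\lambda t'}\,dt'\le Ce^{-\lambda t}.$$

For $\tau\ge2$, apply (S1) to $(t-\tau+1)^2v$ on $[\tau-1,\tau]=I_{\tau-1/2}\cup I_\tau$. This gives
$$|v|_{4+\alpha,\tau}\le C\big(e^{-\lambda\tau}+|v|_{\alpha,\tau}+|v|_{\alpha,\tau-1/2}\big).$$
On a cylinder of fixed length, the embedding between the two Hölder spaces is compact. By Ehrling's lemma, for every $\kappa>0$ and all $\tau'\ge1$,
$$|v|_{\alpha,\tau'}\le\kappa|v|_{4+\alpha,\tau'}+C_\kappa\|v\|_{L^2(\Omega\times I_{\tau'})}.$$
Choosing $\kappa$ small, we find that $y(\tau)=e^{\lambda\tau}|v|_{4+\alpha,\tau}$ satisfies
$$y(\tau)\le\tfrac12y(\tau-\tfrac12)+C\qquad(\tau\ge2).$$
By Step 1, $y\le C$ on $[1,2]$. Hence $y\le C$ on $[1,\infty)$.

**Step 3: uniqueness.** Let $v\in X$ satisfy $Lv=0$, and put $V=\int_0^tv$. On a bounded time interval, (4) and (5) show that $\|V_t\|_{\alpha;[0,\tau]}<\infty$. Integrating the bounds
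$$|D^jv|=O\big(t^{(1-j)/4}\big)\quad(0\le j\le4),\qquad [D^4v(t)]_{x,\alpha}=O\big(t^{-(3+\alpha)/4}\big)$$
shows that the remaining terms of $\|V\|_{4+\alpha;[0,\tau]}$ are finite. Since $V$ is clamped and $LV=0$, (S1) gives $V=0$. Thus $v=0$. ∎

## 4. An approximate solution

**Lemma 2.** *Let $w$ be Lipschitz on $\mathbb R^2$ and zero outside $\Omega$. Let $\omega(\rho)$ be the supremum of the essential oscillation of $\nabla w$ over all discs of radius $2\rho$. There is a smooth clamped function $W$ on $\overline\Omega\times(0,\infty)$ such that, for every $t>0$ and $\rho=t^{1/4}$,*
$$\rho^{-1}|W-w|+|\nabla W-\nabla w|+\sum_{m=2}^8\rho^{m-1}|\mathcal D^mW|\le C\omega(\rho)\quad\text{a.e. in }\Omega.$$
*Moreover $W=0$ for $t\ge t_\Omega$, where $t_\Omega$ depends only on $\Omega$.*

*Proof.* Let $\phi$ be a radial mollifier that is positive exactly on the open unit disc. Put $\phi_\rho=\rho^{-2}\phi(\cdot/\rho)$ with $\rho=t^{1/4}$. By scaling, $\|\mathcal D^m\phi_\rho\|_{L^1}\le C_m\rho^{-m}$.

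Let $h=\phi_\rho*\mathbf 1_\Omega$. On $\partial\Omega$, the function $h$ is less than $1$ and tends uniformly to $1/2$ as $t\to0$. As $t\to\infty$, it tends uniformly to $0$ on $\mathbb R^2$. By continuity there is $c\in(0,1)$ with $h<c$ on $\partial\Omega\times(0,\infty)$.

Choose a smooth $\chi$ with $\chi=0$ on $(-\infty,c]$ and $\chi(1)=1$, and set
$$W=\chi(h)\,(\phi_\rho*w).$$
Then $W(t)$ vanishes near $\partial\Omega$, and it vanishes identically for $t\ge t_\Omega$.

Fix $x\in\Omega$ and $t>0$. We choose an affine function $\ell$ with
$$\rho^{-1}|w-\ell|+|\nabla(w-\ell)|\le C\omega(\rho)\quad\text{a.e. on }B_{2\rho}(x).$$

- If $\operatorname{dist}(x,\partial\Omega)>\rho$, take $\ell(x)=w(x)$ and let $\nabla\ell$ be the mean of $\nabla w$ on this disc. Here $\chi(h)=1$ near $(x,t)$, and $\phi_\rho*\ell=\ell$.
- Otherwise the disc contains an open set on which $w=0$, and we take $\ell=0$.

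In both cases $W-\ell=\chi(h)\,\phi_\rho*(w-\ell)$ near $(x,t)$. Leibniz's rule gives $|\mathcal D^m(W-\ell)(x,t)|\le C_m\rho^{1-m}\omega(\rho)$ for every $m\ge0$, which proves the estimate. ∎

Next we choose a function $G$ with boundary data $g_0,g_1$ and $\|G\|_{C^{4+\alpha}(\overline\Omega)}\le C\|g\|$.

In cases I and II, take the biharmonic extension given by (S2).

In case III, consider the map $G\mapsto(E(G),G|_{\partial\Omega},\partial_\nu G)$. By (6) it is $C^1$ between the spaces in (S2), it sends $0$ to $0$, and its derivative at $0$ is the isomorphism in (S2). For small $\|g\|$, the inverse function theorem gives such a $G$ with $E(G)=0$. We set $u_\infty=G$.

Apply Lemma 2 to $w=u_0-G$, extended by zero, and put
$$U=G+W.$$
Then $U$ has the initial and boundary values required in (WF).

**Lemma 3.** *If $\varepsilon$ is small, then $|JU|_{\alpha,\tau}\le C\varepsilon$ for all $\tau$, and the error $f_0=U_t+E(U)$ satisfies $\|f_0\|_Y\le C\varepsilon$.*

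*Proof.* We have $\nabla U-p=(\nabla W-\nabla w)+(\nabla u_0-p)$. So Lemma 2 and (3) give
$$\mu(\tau):=|JU|_{\alpha,\tau}+r^3|U_t|_{\alpha,\tau}\le C\Big(\omega(\tau^{1/4})+\|\nabla u_0-p\|_\infty+r^\alpha[p]_{x,\alpha}+r\|g\|\Big).$$
Also $f_0=U_t+\mathcal AU-N(U)$. By (7) with $z'=0$, we get $r^3|f_0|_{\alpha,\tau}\le C\mu(\tau)$ whenever $\mu(\tau)\le1$.

*Case I.* The compatibility conditions give $\nabla w=0$ on $\partial\Omega$. Thus $\nabla w\in C^\alpha(\mathbb R^2)$ and $\omega(\rho)\le C\rho^\alpha$. Hence $\mu(\tau)\le Cr^\alpha=C\varepsilon\sigma(\tau)$.

*Case II.* On $\partial\Omega$ we have $|\nabla G|\le CM$, because $G=u_0$ and $\partial_\nu G=g_1$ there. Also $|D^2G|\le C\|g\|$. On a disc of radius $2\rho$ inside $\Omega$, the oscillation of $\nabla w$ is therefore at most $C(M+\rho\|g\|)$. On a disc meeting $\partial\Omega$, the same bound holds for $|\nabla w|$ itself. Hence $\mu(\tau)\le C\varepsilon$.

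*Case III.* Here $\omega\le2\|\nabla w\|_\infty\le C\varepsilon$, so $\mu(\tau)\le C\varepsilon$. For $t\ge t_\Omega$ we have $U=u_\infty$ and $f_0=0$. The weight in $\|f_0\|_Y$ therefore costs at most a factor $e^{\lambda(t_\Omega+1)}$. ∎

## 5. Proof of parts I–III

**Existence.** For $v\in X$, the function $u=U+v$ solves (WF) if
$$v=\Phi(v):=L^{-1}\big(N(U+v)-N(U)-f_0\big).$$
By Lemmas 1 and 3, $\|\Phi(0)\|_X\le C_0\varepsilon$. On the ball $\|v\|_X\le2C_0\varepsilon$, Lemma 3, (4) and $\sigma\le1$ give
$$|J(U+v)|_{\alpha,\tau}\le C\varepsilon. \tag{9}$$
By (8) and Lemma 1, $\Phi$ has Lipschitz constant at most $C\varepsilon$ on this ball. For small $\varepsilon$ this is at most $1/2$. So $\Phi$ maps the ball into itself and has a fixed point $v$.

**Regularity.** Let $s=1+\alpha$ in case I and $s=1$ otherwise. On bounded time intervals, $\omega(\rho)=O(\rho^{s-1})$ and $|v|_{4+\alpha,\tau}=O(r^s)$. Thus each of $G$, $W$ and $v$ satisfies (1); for $W$, use Lemma 2 and the mean value theorem.

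In particular $|u_t|=O(t^{s/4-1})$, which integrates to $[u]_{t,s/4}<\infty$. The gradient is bounded by (9). In case I,
$$|\nabla u-\nabla u_0|_{\alpha,\tau}\le\mu(\tau)+C\varepsilon\sigma(\tau)\le Cr^\alpha,$$
so (5) gives $[\nabla u]_{\alpha;[0,T]}<\infty$. Hence (2) holds, and $u\in\mathcal C_s$ on every bounded interval of existence.

**Uniqueness in I.** Let $u,\tilde u\in\mathcal C_{1+\alpha}(T)$ solve (WF) with the same data. By (2),
$$|u-\tilde u|=O\big(t^{(1+\alpha)/4}\big),\qquad |\nabla(u-\tilde u)|=O\big(t^{\alpha/4}\big).$$
Together with (1), this shows that $u-\tilde u\in X$.

By (1), (2) and the remark following (4), both $|Ju|_{\alpha,\tau}$ and $|J\tilde u|_{\alpha,\tau}$ are $O(r^\alpha)$. Apply Lemma 1 and (8) to $L(u-\tilde u)=N(u)-N(\tilde u)$, with $T$ replaced by a small $T'$. This gives
$$\|u-\tilde u\|_X\le C'(T')^{\alpha/4}\|u-\tilde u\|_X,$$
where $C'$ depends on the two solutions but not on $T'$. So $u=\tilde u$ for a short time.

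Let $[0,t_0]$ be the largest interval on which they agree. If $t_0<T$, then $u(t_0+\cdot)$ and $\tilde u(t_0+\cdot)$ are solutions in $\mathcal C_{1+\alpha}(T-t_0)$ with the same data. The same argument shows that they agree beyond $t_0$, a contradiction.

**The estimates in III.** By (9), $|\nabla u|\le C\varepsilon$. Since $u=g_0$ on $\partial\Omega$, also $|u|\le C\varepsilon$. For small $\varepsilon$ we get $|u|\le1$ and $Q\le2$, which gives the height and area bound.

Finally, $u-u_\infty=W+v$. For $t\ge1$, the bound $\|v\|_X\le2C_0\varepsilon$ gives $\|v(t)\|_{C^{4+\alpha}}\le C\varepsilon e^{-\lambda t}$. By Lemma 2, $\|W(t)\|_{C^{4+\alpha}}\le C\varepsilon$ for $1\le t\le t_\Omega$, and $W(t)=0$ afterwards. This proves the convergence estimate. ∎

## 6. Proof of part IV

Put $b=\|u\|_{L^1(\partial\Omega)}$. Since $Q\ge1$, we have $\|H\|_{L^2}\le\eta$. The field $\nabla u/Q$ lies in $W^{1,2}(\Omega)$ and has length at most $1$. Integration by parts gives
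$$\int_\Omega\frac{|\nabla u|^2}{Q}=\int_{\partial\Omega}u\,\frac{\partial_\nu u}{Q}-\int_\Omega uH\le b+\eta\|u\|_{L^2}.$$
Wherever $|\nabla u|\ge\eta$, we have $Q\le2|\nabla u|/\eta$. Therefore, almost everywhere,
$$|\nabla u|\le\eta+\frac2\eta\,\frac{|\nabla u|^2}{Q}.$$
Apply the isoperimetric Sobolev inequality $2\sqrt\pi\,\|f\|_{L^2(\mathbb R^2)}\le|Df|(\mathbb R^2)$, valid for $f\in BV(\mathbb R^2)$, to the zero extension of $u$. Since $2\sqrt\pi>3$,
$$3\|u\|_{L^2}\le b+\int_\Omega|\nabla u|\le b+\eta|\Omega|+\frac{2b}\eta+2\|u\|_{L^2}.$$
Hence $\|u\|_{L^2}\le\eta|\Omega|+3b/\eta$. ∎
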